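\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{rem}{Remark}
\def\ord{\mathrm{Ord}}
\def\reg{\mathrm{Reg}}
\def\sing{\mathrm{Sing}}
\def\D{\mathcal{D}}
\def\YS{\widetilde Y^S}
\def\pt{\tilde p}
\newcommand{\bs}[2]{\langle #1,#2\rangle}

\title{On rays and the Galois correspondence\\ for branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brunswic established a Galois correspondence for branched coverings in
the sense of Fox, allowing infinite degree and wild branching loci. We
give a short proof, in the same generality, which uses only the theory of
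unbranched coverings. The universal branched covering is built from rays,
and lifting rays exhibits every branched covering as an explicit quotient
of it. Both cases of the correspondence then reduce to one exchange of
quantifiers. As complements, we recover the characterization of Galoisian
universal branched coverings and the developing map of a singular
$(G,X)$-manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

The hyperbolic plane $\mathbb H$ is the universal covering of the sphere
with three punctures. Lift to $\mathbb H$ a path which converges to a
puncture. The preimage of a small disc around the puncture is a disjoint
union of horodiscs, and the lift eventually stays in one of them. If we
identify two lifts when they select the same horodiscs, we obtain the
cusps $\mathbb Q\cup\{\infty\}$. Every covering of the sphere branched over
the three points is a quotient of $\mathbb H\cup\mathbb Q\cup\{\infty\}$
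by a group of deck transformations.

Fox \cite{Fox} made sense of such completions over general spaces through
his theory of spreads; Montesinos \cite{Mon} gives a detailed account. In
this generality the fibers need not be discrete, and the deck group of a
Galoisian covering need not be transitive on the fibers of its completion.
Aaltonen \cite{Aal} proved that these two properties are equivalent when
the base is a manifold. Related theories exist for toposes \cite{Funk}
and, after Braungardt, for complex manifolds \cite[\S3.1]{HS}. Brunswic
\cite[Theorems 2 and 3]{Bru} obtained a Galois correspondence over first
countable, locally path connected Hausdorff spaces. In general a branched
covering is the completion of a quotient of the ordinary part of the
universal one. Under a condition on small loops it is a quotient of the
whole universal branched covering.

This correspondence is the central result of \cite{Bru}, and it is the one
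we reprove (Theorems \ref{thm:general} and \ref{thm:good}). The original
argument calls on Fox's completion functor, on his extension theorem for
homotopies and on the description of fibers as projective limits. It then
proceeds through openness, restriction, density of orbits and discreteness
of fibers. We replace this chain with one computation. Points of the
universal branched covering are represented by rays $r$ in the unbranched
universal covering. Above each connected open neighborhood $W$ of its
landing point, $r$ selects a component $r_W$. In the branched covering
attached to a subgroup $H$, two rays with the same landing point define
the same point exactly when
\[
\forall W\ \ \exists h\in H,\qquad s_W=h\,r_W .
\]
They define points in the same $H$-orbit when $h$ can be chosen
independently of $W$. This is automatic if a single neighborhood suffices
to tell rays apart, which happens at ordinary points and under the
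condition on small loops. The choice $H=\{1\}$ gives the uniqueness of the
universal branched covering, and the whole deck group gives its Galois
property.

A class of rays carries the same information as one of Fox's nested
families of components. Its advantage is that a ray can be lifted through
a covering, which gives the surjectivity and the openness of the quotient
map at once. The passage between nested components and rays is classical
for singularities of inverse meromorphic functions, where it goes back to
Iversen (see \cite{BE}). Brunswic also reaches branch points along paths
and gives a path model, based on almost homotopy classes
\cite[\S\S2.2--2.3]{Bru}. The idea of testing the loop condition on a path
joining two points of a fiber, used in Lemma \ref{lem:loops}, is his, and
so is the terminology.

The proof occupies Sections \ref{sec:prelim} to \ref{sec:galois}. Sections
\ref{sec:converse} and \ref{sec:GX} derive two further results of
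\cite{Bru} and are not needed for it. We do not discuss the Lorentzian
application given in that paper.

\section{Branched coverings, from rays to the Galois correspondence}

The base and total spaces of spreads are Hausdorff, first countable and
locally path connected, as in \cite{Bru}. A \emph{domain} is a nonempty
connected open set; it is path connected.

\subsection{Preliminaries on spreads and coverings}\label{sec:prelim}

\begin{defi}
An open subset of a space is \emph{portly} if it meets every domain in a
domain. Its complement is then \emph{skeletal}.
\end{defi}

A portly subset is dense, and a portly subset of a portly subset is
portly. An open set containing a portly one is portly, since a set lying
between a connected set and its closure is connected.

\begin{defi}
A continuous map $p:X\to Y$ is a \emph{spread} if the components of the
preimages of open sets form a basis of $X$. It is \emph{complete} if,
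whenever $y\in Y$ and a component $K_W$ of $p^{-1}(W)$ is chosen for each
domain $W\ni y$, increasingly in $W$, the sets $K_W$ have a common point.
A \emph{completion} of a spread $Z\to Y$ is a complete spread $X\to Y$
which extends it and in which $Z$ is portly.
\end{defi}

\begin{defi}
For a spread $p:X\to Y$, let $\ord(Y)$ be the open set of points having an
evenly covered neighborhood, and let $\ord(X)=p^{-1}(\ord(Y))$. A
\emph{branched covering} is a complete surjective spread between connected
spaces for which $\ord(X)$ and $\ord(Y)$ are portly. It is \emph{possibly
branched over} $S$ if $Y\setminus S\subset\ord(Y)$. The group of
homeomorphisms of $X$ above $Y$ is denoted by $\Gamma(X/Y)$.
\end{defi}

Fix a connected space $Y$ and a skeletal subset $S$. Write
$W^\circ=W\setminus S$ for $W\subset Y$, and $X^\circ=p^{-1}(Y^\circ)$ for
a spread $p:X\to Y$. Let
\[
\pi:E\longrightarrow Y^\circ
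\]
be the universal covering, that is, a connected Galoisian covering which
covers all connected coverings of $Y^\circ$. Let $\Gamma$ be its deck
group. The covering $E$ exists when $Y^\circ$ is semi-locally simply
connected, which is the assumption under which \cite{Bru} defines the
universal branched covering (see also Remark \ref{rem:exist}).

We use the following classical facts \cite[\S1.3]{Hat}. Coverings lift
paths, and homotopies with any parameter space. Every connected covering of
$Y^\circ$ is isomorphic to $H\backslash E$ for a subgroup $H\subset\Gamma$,
unique up to conjugacy. The map $E\to H\backslash E$ is a covering, and
$H\backslash E\to Y^\circ$ is Galoisian if and only if $H$ is normal.

\begin{lem}\label{lem:local}
An open subset $D$ of a space $Z$ is portly if $Z$ has a basis of open sets
$B$ such that $B\cap D$ is a domain.
\end{lem}
\begin{proof}
The set $D$ is dense. Suppose that $O$ is a domain and that $O\cap D$ is
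the disjoint union of two nonempty open sets. Their closures cover $O$, so
they share a point $z\in O$. A basic set $B$ with $z\in B\subset O$ meets
both open sets, so $B\cap D$ is disconnected, a contradiction.
\end{proof}

\begin{cor}\label{cor:subgroup}
Every covering $X\to Y$ possibly branched over $S$ is a completion of
$X^\circ\to Y$, and $X^\circ\simeq H\backslash E$ for some subgroup
$H\subset\Gamma$.
\end{cor}
\begin{proof}
The sheets above the evenly covered domains $W$ form a basis of $\ord(X)$,
and each meets $X^\circ$ in a copy of the domain $W^\circ$. So $X^\circ$
is portly in $\ord(X)$, hence in $X$. In particular it is a connected
covering of $Y^\circ$.
\end{proof}

\subsection{Rays and the universal branched covering}

\begin{defi}
A \emph{ray} is a continuous map $r:[0,\infty)\to E$ such that
$\pi\circ r$ has a limit $y\in Y$ at infinity. We say that $r$ \emph{lands}
at $y$. For a domain $W\ni y$, let $r_W$ be the component of $\pi^{-1}(W)$
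which contains $r(t)$ for all large $t$. Two rays $r,s$ are
\emph{equivalent} if they land at the same point $y$ and $r_W=s_W$ for
every domain $W\ni y$.
\end{defi}

Let $\YS$ be the set of classes $[r]$, and let $\pt:\YS\to Y$ be the landing
map. For a domain $W\subset Y$ and a component $C$ of $\pi^{-1}(W)$, put
\[
\bs WC=\{[r]\ :\ r\text{ lands in }W\text{ and }r_W=C\}.
\]
If $r$ lands in $W'\subset W$, then $\bs{W'}{r_{W'}}\subset\bs W{r_W}$.
These sets are therefore a basis of a first countable topology, in which
the $\bs W{r_W}$ form a neighborhood basis of $[r]$.

Rays will be produced as follows. Given nonempty path connected sets
$A_0\supset A_1\supset\cdots$, pick $a_n\in A_n$ and join $a_n$ to
$a_{n+1}$ inside $A_n$ during the time $[n,n+1]$. The resulting path maps
$[n,\infty)$ into $A_n$ for all $n$. We say that it \emph{threads} the
sets $A_n$.

\begin{prop}\label{prop:universal}
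The map $\pt:\YS\to Y$ is a covering possibly branched over $S$. Its part
above $Y^\circ$ is $E$, and $\Gamma(\YS/Y)=\Gamma$.
\end{prop}
\begin{proof}
For fixed $W$, the open sets $\bs WC$ partition $\pt^{-1}(W)$. Hence $\pt$
is continuous and, by the definition of equivalence, $\YS$ is Hausdorff.
A ray landing in $Y^\circ$ eventually stays in one sheet, so it is
equivalent to exactly one constant ray. This identifies $E$ with
$\pt^{-1}(Y^\circ)$, and the topologies agree because $\bs WC\cap E=C$.

Each ray converges in $\YS$ to its own class. Thus every point of $\bs WC$
is joined to $C$ by a path in $\bs WC$, and $\bs WC$ is path connected. It
follows that $\YS=\bs YE$ is connected and locally path connected, and
that the $\bs WC$ are the components of $\pt^{-1}(W)$. So $\pt$ is a
spread. By Lemma \ref{lem:local}, $E$ is portly. The ordinary loci contain
$E$ and $Y^\circ$, so they are portly too.

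Let $(W_n)$ be a decreasing basis of domains at $y\in Y$. A path threading
the $W_n^\circ$ lifts to a ray landing at $y$, so $\pt$ is onto. Given an
increasing choice of components $\bs W{C_W}$ at $y$, a path threading the
$C_{W_n}$ is a ray whose class lies in all of them. So $\pt$ is complete.

Finally, $\Gamma$ acts on rays, with $(gr)_W=g\,r_W$, hence on $\YS$ by
homeomorphisms above $Y$. Any homeomorphism above $Y$ agrees with an
element of $\Gamma$ on the dense set $E$, hence everywhere.
\end{proof}

\begin{prop}\label{prop:quotient}
Let $H$ be a subgroup of $\Gamma$, let $q:E\to H\backslash E$ be the
projection and let $p:X\to Y$ be a completion of $H\backslash E\to Y$. Then
\[
f:\YS\longrightarrow X,\qquad f[r]=\lim_{t\to\infty}q(r(t)),
\]
is a continuous open surjection above $Y$. For rays $r,s$ landing at the
same point $y$,
\begin{equation}\label{eq:main}
f[r]=f[s]\iff\text{for every domain $W\ni y$ there is $h\in H$ with }
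s_W=h\,r_W .
\end{equation}
\end{prop}
\begin{proof}
Let $W\subset Y$ be a domain. As $H$ permutes the components $C$ of
$\pi^{-1}(W)$, the domains $q(C)$ are pairwise equal or disjoint. They are
thus the components of the part of $H\backslash E$ above $W$. Since
$H\backslash E$ is portly in $X$, they are exactly the traces on
$H\backslash E$ of the components of $p^{-1}(W)$. Let $K(W,C)$ be the
component whose trace is $q(C)$. Then
\[
K(W,C)=K(W,C')\iff C'=hC\text{ for some }h\in H.
\]

Let $r$ land at $y$. By completeness the sets $K(W,r_W)$, for $W\ni y$,
have a common point $x$, which lies above $y$. As $p$ is a spread, they
form a neighborhood basis of $x$. So $q\circ r$ converges to $x$, which
depends only on $[r]$. This defines $f$ and proves \eqref{eq:main}.

We claim that
\[
f(\bs WC)=K(W,C).
\]
The inclusion $\subset$ holds by construction, and gives the continuity of
$f$. Conversely, let $x\in K(W,C)$. Take a decreasing basis of domains at
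$x$ contained in $K(W,C)$, and thread their traces on $H\backslash E$. We
get a path in $q(C)$ converging to $x$. Its lift from a point of $C$ is a
ray $r$ with $[r]\in\bs WC$ and $f[r]=x$. This proves the claim. Hence $f$
is open and, taking $W=Y$, onto.
\end{proof}

\begin{rem}\label{rem:unique}
By Proposition \ref{prop:quotient}, $X$ is the quotient of $\YS$ by a
relation which depends only on $H$. So $H\backslash E$ has at most one
completion up to isomorphism. In particular $\YS$ is the completion of
$E$, which is the \emph{universal covering possibly branched over $S$} of
\cite{Bru}. Moreover, Proposition \ref{prop:universal} used only that $E$
is a connected covering, so it applies to each $H\backslash E$. Thus
Corollary \ref{cor:subgroup} gives a bijection between isomorphism classes
of coverings possibly branched over $S$ and conjugacy classes of subgroups
of $\Gamma$.
\end{rem}

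\subsection{Galoisian branched coverings}\label{sec:galois}

\begin{defi}
A branched covering $p:X\to Y$ is \emph{Galoisian} if $\Gamma(X/Y)$ is
transitive on each fiber. It is \emph{quasi-Galoisian} if it is the
completion of a Galoisian covering, that is, if $X_1\to p(X_1)$ is a
Galoisian covering for some portly $X_1\subset X$.
\end{defi}

\begin{defi}
A point $y\in Y$ is \emph{tame} if there is a domain $V\ni y$ such that any
two rays $r,s$ landing at $y$ with $r_V=s_V$ are equivalent.
\end{defi}

In other words, each component of $\pt^{-1}(V)$ contains at most one point
above $y$. In particular, the ordinary points of $\pt$ are tame.

\begin{lem}\label{lem:exchange}
In the setting of Proposition \ref{prop:quotient}, let $T\subset Y$ be an
open set of tame points. Then $f$ induces a homeomorphism
$H\backslash\pt^{-1}(T)\to p^{-1}(T)$.
\end{lem}
\begin{proof}
The map $f$ is $H$-invariant, continuous, open and onto. Suppose that
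$f[r]=f[s]$ lies above $y\in T$, and take $V$ as in the definition of
tameness. By \eqref{eq:main}, $s_V=(hr)_V$ for some $h\in H$. Hence
$[s]=h[r]$.
\end{proof}

\begin{defi}\label{def:slsc}
Let $\Omega_y$ be the space of loops $\gamma:[0,1]\to Y$ based at $y$ with
$\gamma((0,1))\subset Y^\circ$, with the compact-open topology. Such a loop
is \emph{almost trivial} if its connected component in $\Omega_y$ contains
loops lying in arbitrarily small neighborhoods of $y$. We say that
$Y^\circ$ is \emph{semi-locally simply connected in $Y$} if each $y\in Y$
lies in a domain $V$ such that all loops of $\Omega_y$ contained in $V$
are almost trivial.
\end{defi}

\begin{lem}\label{lem:loops}
If $Y^\circ$ is semi-locally simply connected in $Y$, then every point of
$Y$ is tame.
\end{lem}
\begin{proof}
Fix $y\in Y$ and a domain $W\ni y$. Say that $\gamma\in\Omega_y$
\emph{closes above $W$} if a lift of $\gamma|_{(0,1)}$ to $E$ has its two
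ends in the same component of $\pi^{-1}(W)$. The choice of lift is
irrelevant, since $\Gamma$ permutes the lifts transitively.

This property is locally constant on $\Omega_y$. Indeed, given $\gamma$,
choose $\varepsilon\in(0,\frac12)$ such that $\gamma$ maps
$[0,\varepsilon]\cup[1-\varepsilon,1]$ into $W$, and an evenly covered
domain of $Y^\circ$ containing $\gamma(\varepsilon)$. Both conditions hold
for all loops $\eta$ in a neighborhood $N$ of $\gamma$. Lift the homotopy
$(\eta,t)\mapsto\eta(t)$ on $N\times[\varepsilon,1-\varepsilon]$, starting
in a fixed sheet. The two endpoints of the lifted path lie in
$\pi^{-1}(W)$ and depend continuously on $\eta$, so their components are
locally constant. The loop $\eta$ closes above $W$ exactly when these two
components coincide.

Loops contained in $W$ close above $W$. Hence an almost trivial loop closes
above every domain $W\ni y$.

Now take $V$ as in Definition \ref{def:slsc}, and rays $r,s$ landing at $y$
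with $r_V=s_V$. Join a tail of $r$ to a tail of $s$ by a path in $r_V$.
The projection, completed by $y$ at both ends, is a loop of $\Omega_y$
contained in $V$. It closes above every $W\ni y$, which means that
$r_W=s_W$.
\end{proof}

\begin{thm}[Galois correspondence, general case]\label{thm:general}
Every covering $p:X\to Y$ possibly branched over $S$ is isomorphic to the
completion of $H\backslash\ord(\YS)\to Y$ for a subgroup $H$ of
$\Gamma(\YS/Y)$. This subgroup is normal if and only if $X$ is
quasi-Galoisian.
\end{thm}
\begin{proof}
Take $H$ from Corollary \ref{cor:subgroup}, and let $T\subset Y$ be the
ordinary locus of $\pt$. Lemma \ref{lem:exchange} identifies
$H\backslash\ord(\YS)$ with the open set $p^{-1}(T)$, which contains
$X^\circ$ and is therefore portly. So $X$ is a completion of
$H\backslash\ord(\YS)$. Any other completion also completes
$H\backslash E$, so it is isomorphic to $X$ by Remark \ref{rem:unique}.

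If $H$ is normal, $X$ is the completion of the Galoisian covering
$X^\circ\to Y^\circ$. Conversely, let $X_1\to p(X_1)$ be a Galoisian
covering with $X_1$ portly in $X$. Let $U\subset Y^\circ$ be a domain
evenly covered by $p$. The traces on $X_1$ of the sheets above $U$ are the
components of $X_1\cap p^{-1}(U)$. A deck transformation of $X_1$ permutes
these traces, so it extends to $p^{-1}(U)$ by permuting the sheets. By
density, the extensions glue to a deck transformation of $X^\circ$. Any
two traces project to dense open subsets of $U$, so they meet a common
fiber. The extended transformations are therefore transitive on the
sheets. Thus $X^\circ\to Y^\circ$ is Galoisian and $H$ is normal.
\end{proof}

\begin{thm}[Galois correspondence, good case]\label{thm:good}
Suppose that $Y\setminus S$ is semi-locally simply connected in $Y$. Then
$\YS\to Y$ is Galoisian, and every covering $X\to Y$ possibly branched over
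$S$ is isomorphic to $H\backslash\YS$ for a subgroup $H$ of
$\Gamma(\YS/Y)$. This subgroup is normal if and only if $X$ is Galoisian.
\end{thm}
\begin{proof}
By Lemma \ref{lem:loops} we may take $T=Y$ in Lemma \ref{lem:exchange}.
This gives $X\simeq H\backslash\YS$, with $H$ from Corollary
\ref{cor:subgroup}. For $X=Y$ and $H=\Gamma$, it says that $\YS$ is
Galoisian.

If $H$ is normal, the action of $\Gamma$ descends to $H\backslash\YS$ and
remains transitive on the fibers. If $X$ is Galoisian, so is its
restriction $X^\circ\to Y^\circ$, and $H$ is normal.
\end{proof}

\begin{rem}\label{rem:exist}
In Theorem \ref{thm:good} the existence of $E$ follows from the
hypothesis. For $y\in Y^\circ$, the endpoint of the lift of
$\gamma\in\Omega_y$ from a given point of a given covering is locally
constant in $\gamma$. So almost trivial loops lift to loops, and the sets
$V^\circ$ given by Definition \ref{def:slsc} at the points of $Y^\circ$ are
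evenly covered by all coverings. The loops lying in these sets, joined to
the base point by arbitrary paths, thus generate a normal subgroup of
$\pi_1(Y^\circ)$ contained in the group of every connected covering. A
subgroup generated in this way from an open cover is itself the group of a
connected covering \cite[Theorem 2.5.13]{Spa}, and this covering is $E$.
\end{rem}

\subsection{Necessity of the condition on loops}\label{sec:converse}

The next statement is the criterion of \cite[\S2.4]{Bru}. Over manifolds,
the equivalence of (i) and (ii) is contained in \cite[Theorem 1.1]{Aal}.
Our proof of (ii)$\Rightarrow$(iii) is Brunswic's, written with rays.

\begin{prop}\label{prop:criterion}
Let $Y$ be second countable and let $Y^\circ$ be semi-locally simply
connected, so that $E$ is simply connected. The following are equivalent:
\begin{enumerate}[(i)]
\item $\YS\to Y$ is Galoisian;
\item the fibers of $\YS\to Y$ are discrete;
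\item $Y^\circ$ is semi-locally simply connected in $Y$.
\end{enumerate}
\end{prop}
\begin{proof}
(iii)$\Rightarrow$(i) is part of Theorem \ref{thm:good}.

(i)$\Rightarrow$(ii). Cover $Y^\circ$ by countably many evenly covered
domains. Each sheet is second countable, so it meets only countably many
sheets. As $E$ is connected, there are countably many sheets, and $\Gamma$
is countable. Let $(W_n)$ be a decreasing basis of domains at $y$. The
fiber above $y$ is metrized by $d([r],[s])=2^{-n}$, where $n$ is the first
index with $r_{W_n}\ne s_{W_n}$. This metric is complete because $\pt$ is.
The fiber is a single $\Gamma$-orbit, so it is countable. By Baire's
theorem one of its points is isolated, and hence all are.

(ii)$\Rightarrow$(iii). Choose a basic set $\bs VC$ containing exactly one
point above $y$, and let $\gamma\in\Omega_y$ lie in $V$. Path lifting gives
$\pi(C)=V^\circ$, so $\gamma|_{(0,1)}$ has a lift $c$ in $C$. The two ends
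of $c$ are rays whose classes lie in $\bs VC$ above $y$, so they are
equivalent. Given a domain $W\ni y$, the sets $c((0,\varepsilon])$ and
$c([1-\varepsilon,1))$ therefore lie in one component of $\pi^{-1}(W)$ for
small $\varepsilon$. Since $E$ is simply connected,
$c|_{[\varepsilon,1-\varepsilon]}$ is homotopic with fixed endpoints to a
path in that component. Projecting, we deform $\gamma$ within $\Omega_y$
to a loop in $W$.
\end{proof}

\begin{example}[{\cite[\S2.4]{Bru}}]
Let $Y=\mathbb C$ and $S=\{0\}\cup\{1/n:n\geq1\}$. The winding number
around $1/n$ is locally constant on $\Omega_0$ and vanishes on small
loops. Every neighborhood of $0$ contains a loop of $\Omega_0$ winding
around some $1/n$, so (iii) fails. Hence $\YS$ is not Galoisian: the
quantifiers in \eqref{eq:main} cannot be exchanged for $H=\Gamma$.
\end{example}

\section{Developing map of singular $(G,X)$-manifolds}\label{sec:GX}

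In this section $X$ is the model space of an analytic structure $(G,X)$.
A singular $(G,X)$-manifold $M$ carries a $(G,X)$-structure on a portly
subset $\reg(M)$, with complement $\sing(M)$. Isomorphisms are
homeomorphisms which restrict to $(G,X)$-isomorphisms of the regular loci.

Let $M$ be connected and $\reg(M)$ semi-locally simply connected. Let
$\pi:E\to\reg(M)$ be the universal covering, and put
$\widetilde M=\widetilde M^{\sing(M)}$. A \emph{developing map} of $M$ is a
continuous map $\widetilde M\to X$ which is a $(G,X)$-morphism on a portly
subset. By analyticity and density, this is the same as a continuous
extension of a usual developing map $\D:E\to X$.

\begin{prop}[{\cite[\S3.2]{Bru}}]
Suppose that each singular point of $M$ has a neighborhood isomorphic to
an open subset of a singular $(G,X)$-manifold which admits a developing
map. Then $M$ admits a developing map, given by
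$[r]\mapsto\ell(r):=\lim_{t\to\infty}\D(r(t))$.
\end{prop}
\begin{proof}
On the open set $E$ the formula gives $\D$. Let $r$ land at a singular
point $y$. Identify a domain $U\ni y$ with an open subset of a model $N$
having a developing map $\D_N$. Dropping an initial segment, assume that
$r$ lies above $U$. Fix a point $e'$ above $\pi(r(0))$ in the universal
covering of $\reg(N)$. Compose $\D_N$ with an element of $G$ so that $\D$
near $r(0)$ and $\D_N$ near $e'$ induce the same germ of chart on $U$.

Let $s$ be a ray which starts at $r(0)$, lies above $U$ and lands in $U$,
and let $s'$ be the lift of $\pi\circ s$ from $e'$. Analytic continuation
gives $\D\circ s=\D_N\circ s'$. So $\ell(s)$ exists and equals $\D_N[s']$.
In particular $\ell(r)$ exists.

Given a neighborhood $O$ of $\ell(r)$, choose a domain $W$ with
$y\in W\subset U$ and $\D_N(\bs W{r'_W})\subset O$. Let $s$ be any ray with
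$[s]\in\bs W{r_W}$. After changing an initial segment, $s$ coincides with
$r$ up to a time after which both stay in $r_W$. Then $s'_W=r'_W$, and so
$\ell(s)\in O$. Since $X$ is Hausdorff, this shows that $\ell(r)$ depends
only on $[r]$. It also shows that $\ell$ is continuous at $[r]$.
\end{proof}

For a skeletal set $S\supset\sing(M)$, composing with the map
$\widetilde M^S\to\widetilde M$ of Proposition \ref{prop:quotient} gives a
developing map on $\widetilde M^S$ as well.

\end{document}
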